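\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,booktabs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\fS}{\mathfrak{S}}\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Emb}{\mathrm{Emb}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Top}{\mathrm{Top}}\newcommand{\OO}{\mathrm{O}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hAut}{\mathrm{hAut}}\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hb}{{\frac12\partial}}\newcommand{\hq}{/\!\!/}
\newcommand{\tE}{\widetilde{E}}\newcommand{\lra}{\longrightarrow}
\newcommand{\circled}[1]{\raisebox{.5pt}{\textcircled{\raisebox{-.9pt}{#1}}}}

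\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The band theorem for even-dimensional discs]{On the band theorem for diffeomorphisms of even-dimensional discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupers and Randal-Williams which computes $\pi_*(B\Diff_\partial(D^{2n}))\otimes\bQ$, for $2n\geq 6$, up to degree $4n-10$ and in all higher degrees outside explicit bands. The proof uses neither the cohomology of Torelli groups of diffeomorphisms nor any machine calculation.
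\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}

Let $\Diff_\partial(D^{2n})$ be the group of diffeomorphisms of the disc which are the identity near its boundary, and $\Top(2n)$ the group of homeomorphisms of $\bR^{2n}$. For $2n\geq 6$ they are related by Morlet's equivalence \cite[Essay V]{KS}
\[B\Diff_\partial(D^{2n})\simeq\Omega^{2n}_0\tfrac{\Top(2n)}{\OO(2n)},\]
so either one governs the smoothing theory of families of $2n$-manifolds.

Write $\pi_*(-)_\bQ$ for rational homotopy groups. The map $B\OO\to B\Top$ is a rational equivalence, so for $d\geq 1$ the group $\pi_{d+2n}(\frac{\Top}{\OO(2n)})_\bQ$ is zero unless $d+2n=4i-1$ with $i\geq n$, when it is a line dual to the Pontrjagin class $p_i$. Stabilisation gives a homomorphism
\[\hat p\colon\pi_d(B\Diff_\partial(D^{2n}))_\bQ\lra\pi_{d+2n}(\tfrac{\Top}{\OO(2n)})_\bQ,\]
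and one says that the classes with nonzero image are \emph{detected by Pontrjagin classes}.

Farrell and Hsiang \cite{FH} showed that the domain of $\hat p$ vanishes in the pseudoisotopy stable range, and Randal-Williams \cite{RW17} extended this to $d\leq 2n-5$. Weiss \cite{Wei21} found that $\hat p$ is often nonzero. Kupers and Randal-Williams \cite{KRW} then proved that it is an isomorphism outside certain bands of degrees. The purpose of this paper is to prove their theorem by a much shorter route.

\subsection{Statement of results}

The following are Theorems A, B, and C and Corollary D of \cite{KRW}, with the same hypotheses and ranges.

\begin{atheorem}\label{thm:A}
If $2n\geq 6$ and $1\leq d\leq 4n-10$ then $\hat p$ is an isomorphism. Hence $\pi_d(B\Diff_\partial(D^{2n}))_\bQ$ is $\bQ$ when $d\in\{2n-1,2n+3,2n+7,\ldots\}$ and is zero otherwise.
\end{atheorem}

\begin{atheorem}\label{thm:B}
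If $2n\geq 6$, the same conclusion holds for every $d\geq 1$ which does not belong to $\bigcup_{r\geq 2}[2r(n-2)-1,\,2rn-1]$.
\end{atheorem}

Both are consequences of a statement about $\Top(2n)$.

\begin{atheorem}\label{thm:C}
If $2n\geq 6$ and $d\geq 1$, then $\pi_d(\Omega^{2n+1}_0\frac{\Top}{\Top(2n)})_\bQ=0$ unless $d$ belongs to $\bigcup_{r\geq 2}[2r(n-2)-1,\,2rn-2]$.
\end{atheorem}

\begin{acorollary}\label{cor:D}
If $2n\geq 6$, stabilisation and the Euler class define a rationally $(6n-8)$-connected map $B\mathrm{STop}(2n)\to B\mathrm{STop}\times K(\bZ,2n)$.
\end{acorollary}

The interval indexed by $r$ is called the $2r$th band. An essential part of Theorem \ref{thm:C} is that the second band, $r=1$, is absent.

\begin{remark}
We say nothing about the groups inside the bands. In particular we do not revisit the calculation of the fourth band or of the reflection involution in \cite{KRW}, the later narrowing of the bands in \cite{KRW23}, or the surjectivity of $\hat p$ in all degrees proved in \cite{KK25}. No result of these three papers is used.
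\end{remark}

\subsection{Outline of the proof}

\subsubsection{Step \circled{1}: framed homeomorphisms}
Let $W=D^{2n}\#(S^n\times S^n)^{\#g}$ with $g$ large. We study a single space $E$, which classifies topological $W$-bundles with trivialised boundary and a vertical framing prescribed on half of the boundary. Restricting the framing to the other half gives a map $E\to\Omega^{2n}B\Top(2n)$, and the relevant component of its fibre is rationally acyclic in a range.

\subsubsection{Step \circled{2}: homotopy of self-embeddings}
The space $E$ also classifies framed self-embeddings of $W$, so embedding calculus confines its rational homotopy groups to bands. We compute seven terms of the resulting spectral sequence by hand, four of them only on invariants. We compute none of its differentials.

\subsubsection{Step \circled{3}: invariant cohomology}
Let $\tE$ be the universal cover of $E$ and $\Gamma=\pi_1(E)$. Borel's theorem and the family signature theorem identify $H^*(\tE;\bQ)^\Gamma$ with the cohomology of a loop space having the higher rational homotopy groups of $\Omega^{2n}\frac{\Top}{\Top(2n)}$. With Step \circled{2} this gives Theorem \ref{thm:C}, except for the second band and one degree at the top of each other band.

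\subsubsection{Step \circled{4}: cubic classes}
At the top of a band the invariants are polynomials in the structure constants of the fibrewise cup product. Associativity and the vanishing of the Euler class force them to be zero. A dimension count then disposes of the second band.

\subsubsection{Relation to earlier work}
The fibre sequence in Step \circled{1} is a topological form of Weiss' fibre sequence \cite{Wei21,Kup19}, and spaces such as $E$ occur in \cite{KK25}. The use of framings is taken from \cite{KRW}, and Step \circled{2} is a reduced version of Section 5 of that paper. Like \cite{KRW}, we use the main calculation of \cite{RW17} in the one degree $2n-5$.

The idea of reading the framed Weiss fibre sequence in homology, as in Step \circled{3}, is used by Krannich and Randal-Williams \cite{KrRW}. They compute the homotopy groups of framed self-embeddings in a range without embedding calculus, and recover Theorem \ref{thm:A} for $d<3n-6$. The classes in Step \circled{4} are twisted Miller--Morita--Mumford classes. Their calculus of trivalent graphs goes back to \cite{KM,GN} for surfaces and to \cite{KRW20b} in high dimensions, and their relation to homotopy automorphisms appears in \cite{KRW}.

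What is new here is that Steps \circled{3} and \circled{4} give the full theorem from so little information about $E$. They replace the study of framed Torelli spaces in \cite[Section 4]{KRW}, with its twisted stable cohomology, Brauer categories, plus-constructions, and appeal to Deligne's theorem. We also do without the presentation of the homotopy Lie algebras of configuration spaces, the bracket calculation for derivations, and the computer calculations of \cite[Sections 4--5]{KRW}.

\section{Background on representation theory}

This section fixes notation and lists the standard facts that we need. Throughout, $n\geq 3$, $\epsilon=(-1)^n$, and cohomology is rational. The genus $g$ is large, and a statement holds \emph{in a stable range} if in each given degree it holds for all large enough $g$.

Let $H_\bZ=H_n(W;\bZ)$, with intersection form $\lambda$. We identify $H=H_\bZ\otimes\bQ$ with its dual and write $\omega\in H^{\otimes 2}$ for the tensor dual to $\lambda$. In this section $\Gamma$ is any group with a homomorphism to $\Aut(H_\bZ,\lambda)$ whose kernel is finite and whose image has finite index.

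\subsection{Borel's theorem}

A representation of $\Gamma$ is \emph{algebraic} if it is a summand of a finite sum of tensor powers of $H$. Such representations are semisimple. Each is the sum of an \emph{even} and an \emph{odd} part, according to the parity of these powers, and the odd part has no invariants.

The twisted signature defines classes $\sigma_{4i-2n}\in H^{4i-2n}(\Gamma)$ for $4i>2n$ \cite[Section 2.5]{RW23}. Let $P$ be the polynomial algebra on these symbols.

\begin{theorem}[Borel \cite{Bor74,Bor81}]\label{thm:borel}
For algebraic $V$, the product map $P\otimes V^\Gamma\to H^*(\Gamma;V)$ is an isomorphism in a stable range which does not depend on $V$.
\end{theorem}

See \cite{Tsh} for the range, and \cite[Theorem 2.3 and the proof of Theorem 4.1]{KRW20b} for this choice of generators. In particular $H^1(\Gamma;V)=0$, so an extension of algebraic representations splits and is algebraic.

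\subsection{Tensors}\label{sec:tensors}

We regard $H$ as having degree $n$. Thus $\fS_k$ acts on $H^{\otimes k}$ by permutations multiplied by $\sgn^n$, and $\Sym^k$, $\Lambda^k$, and all other Schur functors of $H$ refer to this action. We use the following consequences of Weyl's invariant theory \cite[Sections 17.3, 19.5, Appendix F]{FuH}, which apply to $\Gamma$ by Zariski density.

\begin{enumerate}[(i)]
\item For $k<2g$ the invariants in $H^{\otimes k}$ are spanned by the tensors obtained by pairing off the factors and inserting $\omega$ in each pair. The space $\Pi=(H^{\otimes 4})^\Gamma$ is the permutation representation of $\fS_4$ on the three pairings.
\item For a partition $\mu$ of $3$ let $V_\mu$ be the traceless part of the corresponding Schur functor of $H$. Then $H,V_3,V_{21},V_{111}$ are distinct and absolutely irreducible, each has a nonzero invariant $\epsilon$-symmetric form, and
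\begin{align*}
H\otimes\Sym^2H&=V_3+V_{21}+2H, & \Sym^3H&=V_3+H,\\
H\otimes\Lambda^2H&=V_{111}+V_{21}+H, & \Lambda^3H&=V_{111}.
\end{align*}
\end{enumerate}

\section{Framed homeomorphisms and self-embeddings}

In this section we carry out Step \circled{1}. We define $E$, describe its fundamental group, and relate it to $B\Top(2n)$.

\subsection{Two models}

Fix a smooth framing $\ell$ of $W$ and a disc $\hb\cong D^{2n-1}$ in $\partial=\partial W$. For $A\in\{\partial,\hb\}$, let $\Emb_A$ be the monoid of smooth self-embeddings of $W$ which are the identity near $A$, and $\Fr_A$ the space of framings which agree with $\ell$ near $A$. A superscript $t$ indicates the topological analogue, made of locally flat embeddings or of trivialisations of the tangent microbundle. Thus $\Emb_\partial=\Diff_\partial(W)$ and $\Emb^t_\partial=\Homeo_\partial(W)$. We write $\hq$ for homotopy orbits and $(-)_\ell$ for the path component of $\ell$. The following facts are known.

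\begin{theorem}\label{thm:inputs}\
\begin{enumerate}[(i)]
\item For either choice of $A$, the following square is homotopy cartesian:
\[\begin{tikzcd}
\Emb_A\rar\dar[swap]{e\mapsto e^*\ell}&\Emb^t_A\dar{e\mapsto e^*\ell}\\
\Fr_A\rar&\Fr^t_A.
\end{tikzcd}\]
\item The inclusion $\Homeo_\partial(W)\to\Emb^t_\hb$ is a weak equivalence, and the inclusion $\Diff_\partial(W)\to\Emb_\hb$ is surjective on path components.
\item The space $(\Fr_\partial\hq\Diff_\partial(W))_\ell$ is rationally acyclic in a stable range.
\end{enumerate}
\end{theorem}

Part (i) is smoothing theory \cite{BL,Las}; see also the proof of \cite[Theorem 5.22]{KK24}. It is usually stated with spaces of bundle maps in the bottom row. As $W$ is framed, these are the products of our spaces with one and the same space of self-maps of $W$. The first half of (ii) is isotopy extension \cite{EK} together with the Alexander trick, since the complement of a copy of $W$ pushed inwards away from $\hb$ is a disc. The second half is the $h$-cobordism theorem together with the vanishing of the inertia group of $(S^n\times S^n)^{\#g}$ \cite{Wal,Kos}. For (iii), Galatius and Randal-Williams \cite[Corollary 1.8]{GRW} show that in a stable range this space has the homology of $\Omega^\infty_0\mathbf{S}^{-2n}$, whose homotopy groups are finite.

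Define
\[E\coloneqq(\Fr^t_\hb\hq\Homeo_\partial(W))_\ell,\qquad\Gamma\coloneqq\pi_1(E).\]
The vertical homotopy fibres in (i) are the loop spaces of the corresponding homotopy orbits. So (i) and (ii) give
\begin{equation}\label{eq:models}
E\simeq(\Fr_\hb\hq\Emb_\hb)_\ell,\qquad(\Fr^t_\partial\hq\Homeo_\partial(W))_\ell\simeq(\Fr_\partial\hq\Diff_\partial(W))_\ell.
\end{equation}

\subsection{The fundamental group}

The rotation of handles in the next proof is borrowed from \cite[Section 3.3]{KRW}.

\begin{lemma}
The map $\Gamma\to\Aut(H_\bZ,\lambda)$ has finite kernel and image of finite index.
\end{lemma}

\begin{proof}
Already the fundamental group of $(\Fr_\partial\hq\Diff_\partial(W))_\ell$ has image of finite index \cite[Corollary 8.7]{KRW20a}. For the kernel, $W\simeq\bigvee^{2g}S^n$ and \eqref{eq:models} give an exact sequence
\[\pi_1\Emb_\hb\to\Hom(H_\bZ,\pi_{n+1}\SO(2n))\to\Gamma\to\pi_0\Emb_\hb\to\Hom(H_\bZ,\pi_n\SO(2n)).\]

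Diffeomorphisms supported in a disc are trivial in $\pi_0\Emb_\hb$. Modulo these, Kreck \cite[Theorem 2]{Kre} shows that a mapping class acting trivially on $H_\bZ$ is determined by its derivative along the cores of the handles. This is a homomorphism from $H_\bZ$ to the image of $\pi_n\SO(n)\to\pi_n\SO(n+1)$, and that image maps to $\pi_n\SO(2n)$ with finite kernel. Hence only finitely many elements of $\pi_0\Emb_\hb$ act trivially on $H_\bZ$ and preserve the class of $\ell$.

It remains to show that the first map in the sequence has finite cokernel. Let $f\colon[0,1]\times D^n\to\SO(n)$ be trivial near the boundary. On a handle $D^n\times D^n$ with core $0\times D^n$, the formula $(a,b)\mapsto(f(t,b)a,b)$ defines a loop in $\Emb_\hb$. Its derivative along that core is the stabilisation of $f$. Finally, $\pi_{n+1}\SO(n)\to\pi_{n+1}\SO(2n)$ is rationally onto for $n\geq 3$.
\end{proof}

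\subsection{The fibre sequence and Hirzebruch $L$-classes}

Restricting a framing to $\partial W$ and comparing it with $\ell$ gives a $\Homeo_\partial(W)$-invariant map $\Fr^t_\hb\to\Omega^{2n-1}\Top(2n)$ with homotopy fibre $\Fr^t_\partial$. It induces
\[\rho\colon E\lra\Omega^{2n}_0B\Top(2n).\]
Let $Z$ be the covering space of the target corresponding to $\rho_*(\Gamma)$. Integrating the topological $L$-class $\cL_i$ over $S^{2n}$ defines $\Omega^{2n}\cL_i\in H^{4i-2n}(Z)$ for $4i>2n$.

\begin{proposition}\label{prop:rho}
The lift $E\to Z$ of $\rho$ is a cohomology isomorphism in a stable range, and pulls back $\Omega^{2n}\cL_i$ to $\pm\sigma_{4i-2n}$.
\end{proposition}

\begin{proof}
Its homotopy fibre is $(\Fr^t_\partial\hq\Homeo_\partial(W))_\ell$, so the first claim follows from \eqref{eq:models} and Theorem \ref{thm:inputs} (iii).

Let $T\to E$ be the tautological $W$-bundle and $\overline T=T\cup(E\times D^{2n})$. The family signature theorem \cite[Theorem 2.6]{RW23} says that for an oriented bundle of closed topological $2n$-manifolds, such as $\overline T$, the fibre integral of $\cL_i$ of the vertical tangent bundle is $\sigma_{4i-2n}$. In our case this tangent bundle is trivialised on both pieces of $\overline T$, and its clutching function is $\rho$ times a fixed map $S^{2n-1}\to\Top(2n)$. Extend the identity of $E\times S^{2n-1}$ to a fibrewise map $T\to E\times D^{2n}$. This gives a map $\overline T\to E\times S^{2n}$ of fibrewise degree one, along which the tangent bundle is pulled back from the bundle with the same clutching function. The fixed factor affects fibre integrals only in degree zero, so the fibre integral of $\cL_i$ is $\pm\rho^*\Omega^{2n}\cL_i$.
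\end{proof}

\section{The homotopy groups of framed self-embeddings}

In this section we carry out Step \circled{2}. Its outcome is the following proposition, which we prove in Section \ref{sec:proof-ss} after describing the layers of the embedding calculus tower.

\begin{proposition}\label{prop:ss}
There is a spectral sequence of algebraic $\Gamma$-representations converging to $\pi_*(\tE)_\bQ$, whose first page has terms
\[M(k,r)\ \text{ of degree }r(n-1)+2-k,\qquad r\geq 1,\quad 1\leq k\leq r+2.\]
Its differentials lower the degree by one and strictly increase $k$, and its edge homomorphism to the terms with $k=1$ is induced by $E\to B\hAut_*(W)$. Moreover:
\begin{enumerate}[(i)]
\item $M(k,r)$ has the parity of $r$.
\item If $n\geq 4$ then $M(1,1)=H\otimes\Sym^2H$, $M(2,1)=(H\otimes\Lambda^2H)\oplus H$, and $M(3,1)=\Lambda^3H$.
\item For $k=1,2,3,4$ the dimension of $M(k,2)^\Gamma$ is $1,0,1,1$.
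\end{enumerate}
\end{proposition}

\subsection{Review of embedding calculus}

Let $X=W/\hb$, and let $X_k$ be the quotient of $X^{\wedge k}$ by its fat diagonal. Let $Y_k$ be the total homotopy fibre of the cube of ordered configuration spaces $S\mapsto\Emb(S,W)$, for $S\subset\{1,\ldots,k\}$. These configuration spaces are simply connected, so $\Gamma\times\fS_k$ acts on $\pi_*(Y_k)$.

Embedding calculus \cite{Wei99} approximates $\Emb_\hb$ by a tower of group-like monoids $T_k$, in which $T_1$ consists of the homotopy-invertible bundle maps $TW\to TW$ fixed near $\hb$. Put $E_k=(\Fr_\hb\hq T_k)_\ell$. As $\Fr_\hb$ is a torsor for the bundle maps covering the identity, we have $E_1\simeq B\hAut_*(W)$. We use two facts; see \cite[Sections 3 and 5]{KRW20a} for an account in the present setting.

\begin{enumerate}[(E1)]
\item For $k\geq 3$ the map $E\to E_k$ is $(k-1)(n-2)$-connected. This is the convergence theorem \cite{GW,GK}, as $W$ is built from $\hb$ using $n$-handles.
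\item For $k\geq 2$ the fibre $L_k$ of $T_k\to T_{k-1}$ is a union of components of a space of sections, with fibre $Y_k$, over the unordered configuration space of $k$ points. Its Federer spectral sequence has the form
\[\big(\widetilde H^p(X_k)\otimes\pi_q(Y_k)_\bQ\big)^{\fS_k}\Longrightarrow\pi_{q-p}(L_k)_\bQ\qquad(q-p\geq 1),\]
and is equivariant for conjugation on $L_k$ and the diagonal action on the left \cite[Section 5.3]{KRW20a}.
\end{enumerate}
Since $X_1\simeq Y_1=W$, the formula in (E2) also holds for $L_1\coloneqq\hAut_*(W)$.

\subsection{The two factors of a layer}

\begin{lemma}\label{lem:X}
The reduced cohomology of $X_k$ consists of groups $C_s(k)$ in degrees $k+s(n-1)$, for $1\leq s\leq k$, and $C_s(k)$ is algebraic with the parity of $s$. We have $C_k(k)=H^{\otimes k}$ and $C_1(2)=H$, and $C_{k-1}(k)$ is spanned by vectors each of which is fixed by some transposition.
\end{lemma}

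\begin{proof}
The points of $X_{k-1}\wedge X$ whose last coordinate repeats an earlier one form a wedge of $k-1$ copies of $X_{k-1}$, and the quotient by them is $X_k$. The first sentence follows by induction from the exact sequence
\[\widetilde H^{p-1}(X_{k-1})^{\oplus(k-1)}\lra\widetilde H^p(X_k)\lra\widetilde H^{p-n}(X_{k-1})\otimes H.\]

Filter the fat diagonal $D\subset X^{\wedge k}$ by the number of distinct coordinates. The top quotient is $\bigvee_{i<j}X_{k-1}$, and $(ij)$ fixes the summand which it indexes. The other quotients have no cohomology above degree $(k-2)n$. So $\widetilde H^*(D)$ vanishes above degree $(k-1)n$, and in that degree is spanned by vectors fixed by transpositions. The reduced cohomology of $X^{\wedge k}$ is $H^{\otimes k}$ in degree $kn$, so the sequence of the pair gives $C_k(k)=H^{\otimes k}$ and $C_{k-1}(k)=\widetilde H^{(k-1)n}(D)$. For $k=2$ we have $D=X$.
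\end{proof}

\begin{lemma}\label{lem:Y}
The rational homotopy of $Y_k$ consists of groups $\ff_m(k)$ in degrees $m(n-1)+1$, for $m\geq 2k-2$, and $\ff_m(k)$ is algebraic with the parity of $m$. The first of them are as follows:
\[\begin{array}{lll}
\ff_2(1)=\Sym^2H,&\ff_3(1)=(S^{21}\otimes H^{\otimes 3})^{\fS_3},\\
\ff_2(2)=\bQ,&\ff_3(2)=H\otimes\sgn,&\ff_4(2)=H^{\otimes 2}\otimes\sgn,\\
\ff_4(3)=\sgn,&\ff_5(3)=H\otimes Q,&\ff_6(4)=S^{22}.
\end{array}\]
Here $S^{21}$ and $S^{22}$ are the $2$-dimensional irreducible representations of $\fS_3$ and $\fS_4$, and $Q$ is a representation of $\fS_3$ which restricts to the regular representation of $\fS_2$.
\end{lemma}

\begin{proof}
Taking fibres of the maps which forget the $k$th point shows that $Y_k$ is the total fibre of the cube
\[\{1,\ldots,k-1\}\supset S\longmapsto W\setminus S\simeq W\vee\textstyle\bigvee_SS^{2n-1},\]
whose maps collapse spheres. Inclusions of wedge summands split this cube, so $\pi_*(Y_k)$ is the common kernel of the maps out of its initial vertex. The rational homotopy Lie algebra of that vertex is free on $H$, in degree $n-1$, and on the oriented linking spheres $t_1,\ldots,t_{k-1}$ of the points, in degree $2n-2$. Hence $\pi_{*+1}(Y_k)_\bQ$ is the span of the Lie words which involve every $t_i$. This description is $\Gamma\times\fS_{k-1}$-equivariant, and proves the first sentence.

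The multilinear Lie words in three letters form the representation $S^{21}\cong S^{21}\otimes\sgn$. This gives $\ff_3(1)$, and shows that $\ff_6(4)$ is $2$-dimensional and irreducible. The space $\ff_2(1)$ is spanned by the brackets $[a,b]=\epsilon[b,a]$ with $a,b\in H$. The line $\ff_4(3)$ is spanned by $[t_1,t_2]=-[t_2,t_1]$. The space $\ff_5(3)$ is the sum of two copies of $H$, given by $[t_1,[t_2,a]]$ and $[t_2,[t_1,a]]$, which $\fS_2$ interchanges.

For $k=2$ we work in the homotopy Lie algebra of $\Emb(\{1,2\},W)$, where $\ff_*(2)$ is the kernel of the map to that of $W\times W$. Let $a'$ and $a''$ be the classes in which the first or the second point traces out $a\in H$, and put $t=t_1$. Then $\ff_2(2)$, $\ff_3(2)$, $\ff_4(2)$ are identified with $\bQ$, $H$, $H^{\otimes 2}$ through the words $t$, $[a'',t]$, $[a'',[b'',t]]$. The transposition exchanges $a'$ and $a''$, and fixes $t$ because the antipodal map of $S^{2n-1}$ has degree one. The framing gives a map $W\times S^{2n-1}\to\Emb(\{1,2\},W)$, placing the second point near the first, and so $[a'+a'',t]=0$. This determines $\ff_3(2)$. Finally $[a',b'']$ lies in $\ff_2(2)=\bQ t$ and therefore commutes with $t$, whence
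\[[a',[b',t]]=-[a',[b'',t]]=\epsilon[b'',[a',t]]=-\epsilon[b'',[a'',t]].\]
This determines $\ff_4(2)$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:ss}}\label{sec:proof-ss}

Set
\[M(k,r)=\bigoplus_{m-s=r}\big(C_s(k)\otimes\ff_m(k)\big)^{\fS_k}.\]
This is algebraic with the parity of $r$, and vanishes unless $r\geq(2k-2)-k=k-2$. In (E2) it has total degree $r(n-1)+1-k$. For fixed $k$ these degrees differ by multiples of $n-1\geq 2$, so the Federer spectral sequence collapses rationally. The long exact sequences of the fibrations $E_k\to E_{k-1}$ now give the required spectral sequence, which converges by (E1).

At the bottom we end these long exact sequences with the cokernel of $\pi_2(E_k)_\bQ\to\pi_2(E_{k-1})_\bQ$, placed in degree $1$. This cokernel is zero for $k\geq 4$ by (E1). For $k\leq 3$ the target is zero unless $n=k=3$, when it is $M(2,1)$. In that one case we redefine the degree $1$ term $M(3,1)$ to be the cokernel, which is again odd.

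Part (ii) is read off from Lemmas \ref{lem:X} and \ref{lem:Y}. For (iii) we list the summands of $M(k,2)$ and their invariants.
\[\begin{array}{cclc}
\toprule
k&(s,m)&\Gamma\text{-invariants}&\text{dimension}\\
\midrule
1&(1,3)&(\Pi\otimes S^{21})^{\fS_3}&1\\
2&(1,3)&(C_1(2)\otimes H\otimes\sgn)^{\Gamma\times\fS_2}&0\\
2&(2,4)&(\Pi\otimes\sgn)^{\fS_2}&0\\
3&(2,4)&(C_2(3)\otimes\sgn)^{\Gamma\times\fS_3}&0\\
3&(3,5)&(\Pi\otimes Q)^{\fS_3}&1\\
4&(4,6)&(\Pi\otimes S^{22})^{\fS_4}&1\\
\bottomrule
\end{array}\]
The first and fifth rows follow by Frobenius reciprocity, as $\Pi$ restricts to $\mathrm{Ind}_{\fS_2}^{\fS_3}\bQ$. The second and fourth vanish since $C_{k-1}(k)$ has no quotient on which $\fS_k$ acts by the sign. In the third, $\fS_2$ acts on $\Pi$ through $(12)(34)$, which fixes all three pairings. The last follows from $\Pi=\bQ\oplus S^{22}$.\qed

\subsection{Consequences}

Write $U_j$ for the odd part of $\pi_j(\tE)_\bQ$, and $b_j$ for the dimension of $\pi_j(\tE)_\bQ^\Gamma$.

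\begin{corollary}\label{cor:homotopy}\
\begin{enumerate}[(i)]
\item $\pi_*(\tE)_\bQ$ is a sum of algebraic representations indexed by \emph{weights} $r\geq 1$. The summand of weight $r$ has the parity of $r$ and lies in degrees $[r(n-2),\,r(n-1)+1]$.
\item $b_{2n-4}=b_{2n-3}$. If $n\geq 4$ then also $b_{2n-2}=0$ and $b_{2n-1}\leq 1$.
\item If $n\geq 4$ then the weight one summand is $U_{n-2}\oplus U_{n-1}\oplus U_n$. Here $U_n$ injects into $\pi_n(B\hAut_*(W))_\bQ$, $U_{n-2}$ is a quotient of $V_{111}$, and $U_n\oplus U_{n-2}\cong V_3\oplus U_{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows by splitting the filtration of the abutment.

For (ii), only even $r$ contribute invariants. Terms with $r\geq 4$ have degree at least $4n-8$, which is at least $2n$ when $n\geq 4$. When $n=3$ the only such term of degree at most $2n-2$ is $M(6,4)$, and it cannot hit $M(3,2)$ as differentials increase $k$. So in all cases the lines $M(3,2)^\Gamma$ and $M(4,2)^\Gamma$ either cancel each other or both survive. The other two claims come from $M(2,2)$ and $M(1,2)$.

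For (iii), terms with $r\geq 3$ have degree at least $3n-6\geq n+2$. Hence the three terms $M(k,1)$ interact only with each other, and their alternating sum is $V_3$ by Section \ref{sec:tensors}.
\end{proof}

\section{The cohomology of framed self-embeddings}

In this section we carry out Steps \circled{3} and \circled{4}, which concern the algebra
\[I^*\coloneqq H^*(\tE)^\Gamma.\]
Our goal is the following, proved in Section \ref{sec:proof-I}.

\begin{theorem}\label{thm:I}
In a stable range, $I^j=0$ for all $j>0$ outside $\bigcup_{r\geq 2}[2r(n-2),\,2rn-1]$.
\end{theorem}

\subsection{From homotopy to cohomology}

Filtering the minimal Sullivan model of $\tE$ by word length gives a multiplicative spectral sequence
\begin{equation}\label{eq:sullivan}
A^*\coloneqq S^*\big(\pi_*(\tE)_\bQ^\vee\big)\Longrightarrow H^*(\tE),
\end{equation}
where $S^*$ denotes the free graded-commutative algebra \cite{FHT}. Its differentials have degree one and its edge homomorphism is dual to the Hurewicz map. It is natural for homotopy classes of maps, so $\Gamma$ acts on it. It follows that each $H^j(\tE)$ is algebraic, and that taking invariants gives a spectral sequence $(A^*)^\Gamma\Rightarrow I^*$.

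By Corollary \ref{cor:homotopy} (i), a monomial of total weight $w$ has degree in $[w(n-2),wn]$. It has degree $wn$ only if all its factors have weight one and degree $n$. Invariants occur only in even weight. In particular
\begin{equation}\label{eq:low}
(A^j)^\Gamma=0=I^j\qquad\text{for }0<j<2n-4.
\end{equation}

\subsection{Relation to $\Top/\Top(2n)$}

\begin{proposition}\label{prop:F}
There is a connected loop space $F$ with $\pi_j(F)_\bQ\cong\pi_{j+2n}(\frac{\Top}{\Top(2n)})_\bQ$ for all $j\geq 2$, and with $H^*(F)\cong I^*$ in a stable range.
\end{proposition}

\begin{proof}
Let $K=\prod_{4i>2n}K(\bQ,4i-2n)$, and let $F$ be the homotopy fibre of the loop map $Z\to K$ given by the classes $\Omega^{2n}\cL_i$. It is connected since $K$ is simply connected. It has the stated homotopy groups because the $L$-classes define a rational equivalence $B\mathrm{STop}\to\prod_{i\geq 1}K(\bQ,4i)$.

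By Proposition \ref{prop:rho} there is a map of fibre sequences
\[\begin{tikzcd}
\tE\rar\dar&E\rar\dar&B\Gamma\dar{(\pm\sigma_{4i-2n})}\\
F\rar&Z\rar&K.
\end{tikzcd}\]
By Theorem \ref{thm:borel}, in a stable range the induced map of Serre spectral sequences is given on $E_2$-pages by the $P$-linear extension $P\otimes H^*(F)\to P\otimes I^*$ of $H^*(F)\to I^*$. It is an isomorphism on the bottom rows and, by Proposition \ref{prop:rho}, on the abutments. Zeeman's comparison theorem \cite{Zee} shows that $H^*(F)\to I^*$ is an isomorphism in a stable range.
\end{proof}

\begin{corollary}\label{cor:bottom}
For large $g$ we have $I^{2n-4}=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:low} and the rational Hurewicz theorem for $F$, this group is dual to the middle term of the exact sequence
\[\pi_{4n-4}(\tfrac{\Top}{\OO(2n)})_\bQ\lra\pi_{4n-4}(\tfrac{\Top}{\Top(2n)})_\bQ\lra\pi_{2n-5}(B\Diff_\partial(D^{2n}))_\bQ.\]
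The left term vanishes as $4n-4$ is even and larger than $2n$. The right term vanishes by \cite[Theorem 4.1]{RW17}, which says that $\pi_d(B\Diff_\partial(D^{2n}))_\bQ=0$ for $1\leq d\leq 2n-5$.
\end{proof}

\subsection{The cubic classes}

Now let $T\to\tE$ denote the pullback of the tautological $W$-bundle. A point of $\hb$ gives a section $s$. Put $R=H^*(\tE)$. The Serre spectral sequence of the pair $(T,s(\tE))$ has a single row, so the ideal $J=H^*(T,s(\tE))$ of $H^*(T)$ is the free $R$-module on $J^n=H^n(W)\cong H$. Write $\omega=\sum_ix_i\otimes x_i^\#$ for bases $\{x_i\}$ and $\{x_i^\#\}$ of $H$. The cup product in $J$ then defines a $\Gamma$-equivariant map $c\colon H^{\otimes 3}\to H^n(\tE)$ by
\[xy=\sum_ic(x,y,x_i)\,x_i^\#.\]
Let $N\subset H^n(\tE)$ be its image.

\begin{lemma}\label{lem:relations}
The map $c$ is $\epsilon$-symmetric in its three arguments, and satisfies
\begin{align}
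\textstyle\sum_ic(x_i,x_i^\#,z)&=0,\label{eq:loop}\\
\textstyle\sum_ic(x,y,x_i)\,c(x_i^\#,z,w)&=\textstyle\epsilon\sum_ic(x,z,x_i)\,c(x_i^\#,y,w).\label{eq:IH}
\end{align}
\end{lemma}

\begin{proof}
Symmetry in the first two arguments is the identity $xy=\epsilon yx$, and \eqref{eq:IH} is the identity $xyz=\epsilon xzy$.

Working with fibrewise interiors, let $\Delta\in H^{2n}(T\times_{\tE}T)$ be the image of the Thom class of the vertical tangent microbundle, which is a class supported on the diagonal. As $s$ lies in the boundary, $\Delta$ restricts to zero when either coordinate is set equal to $s$. Thus it lies in $(J\otimes_RJ)^{2n}=H\otimes H$, and restricting to a fibre shows that $\Delta=\pm\omega$.

The restriction of $\Delta$ to the diagonal is the Euler class of the vertical tangent microbundle, which is framed. So $\sum_ix_ix_i^\#=0$, and this is \eqref{eq:loop}. Since $\Delta$ is supported on the diagonal, we also have $(y\otimes 1)\omega=(1\otimes y)\omega$ for $y\in H$. Using $\omega=\epsilon\sum_ix_i^\#\otimes x_i$ on the right, this reads
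\[\sum_{i,j}c(y,x_i,x_j)\,x_j^\#\otimes x_i^\#=\epsilon\sum_{i,j}c(y,x_i,x_j)\,x_i^\#\otimes x_j^\#,\]
which is symmetry in the last two arguments.
\end{proof}

\begin{lemma}\label{lem:graphs}
In a stable range, the subalgebra of $H^*(\tE)$ generated by $N$ has no nonzero invariants of positive degree.
\end{lemma}

\begin{proof}
By semisimplicity its invariants of degree $vn$ are the image of the invariants of $(H^{\otimes 3})^{\otimes v}$. They are therefore spanned by classes indexed by trivalent graphs with $v$ vertices, obtained by placing $c$ at each vertex and $\omega$ on each edge. By the symmetry of $c$ and $\omega$, a graph determines its class up to sign.

A nonempty trivalent graph contains a cycle. If the cycle has length one then the class vanishes by \eqref{eq:loop}. Otherwise apply \eqref{eq:IH} to an edge of the cycle, taking $x$ and $z$ to be the half-edges along which the cycle continues. Up to sign this gives the class of a graph with a shorter cycle, and we conclude by induction.
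\end{proof}

\begin{lemma}\label{lem:U}
Let $n\geq 4$. Evaluation on homotopy classes gives an isomorphism $N\cong U_n^\vee$. Furthermore $U_n\cong V_3$, and $U_{n-1}\cong U_{n-2}$ is either zero or $V_{111}$.
\end{lemma}

\begin{proof}
A class $\alpha\in\pi_n(\tE)$ gives a $W$-bundle over $S^n$ with a section. Collapsing the section yields the mapping cone of a map $\bigvee^{2g}S^{2n-1}\to W$, which up to sign is the image of $\alpha$ in
\[\pi_n(B\hAut_*(W))=\Hom(H_\bZ,\pi_{2n-1}(W)).\]
The numbers $\langle c(x,y,z),\alpha\rangle$ describe the cup products in this cone, so they are the Hopf invariants of the attaching maps. Hopf invariants detect $\pi_{2n-1}(\bigvee S^n)_\bQ$, and $U_n$ injects into $\pi_n(B\hAut_*(W))_\bQ$. Hence $N\to U_n^\vee$ is onto.

By Lemma \ref{lem:relations}, $N$ is a quotient of $\Sym^3H/\omega H=V_3$. By Corollary \ref{cor:homotopy} (iii) we have $U_n\oplus U_{n-2}\cong V_3\oplus U_{n-1}$ with $U_{n-2}$ a quotient of $V_{111}$, so $U_n$ contains $V_3$. All the claims follow.
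\end{proof}

\subsection{The proof of Theorem \ref{thm:I}}\label{sec:proof-I}

We use the invariant part of \eqref{eq:sullivan}, and write $a_j=\dim(A^j)^\Gamma$. We first observe that
\begin{equation}\label{eq:cancel}
\text{if }a_{2n-4}=a_{2n-3}\text{ then }I^{2n-4}=I^{2n-3}=0.
\end{equation}
Indeed, no differential enters degree $2n-4$ by \eqref{eq:low}, and nothing survives there by Corollary \ref{cor:bottom}. So the differentials from degree $2n-4$ to degree $2n-3$ have total rank $a_{2n-4}$.

If $n=3$, the intervals in the theorem cover all $j\geq 4$. There are no products in degrees $j\leq 3$, so $a_2=b_2=b_3=a_3$, and \eqref{eq:low} and \eqref{eq:cancel} finish the proof. From now on let $n\geq 4$. By the weight estimate, the degrees left to treat are $j=2rn$ with $r\geq 1$, and $2n-4\leq j\leq 2n-1$.

\subsubsection{The top of a band}
By Lemma \ref{lem:U}, an element of $S^{2r}(U_n^\vee)^\Gamma$ is a permanent cycle represented by an invariant polynomial in $N$. By Lemma \ref{lem:graphs} this polynomial is zero in cohomology. Thus
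\begin{equation}\label{eq:top}
\text{for }r\geq 1\text{, all of }S^{2r}(U_n^\vee)^\Gamma\text{ is hit by differentials.}
\end{equation}
If $j=2rn$ lies in none of the intervals of the theorem, then the weight estimate gives $(A^j)^\Gamma=S^{2r}(U_n^\vee)^\Gamma$, and so $I^j=0$.

\subsubsection{The second band}
As $4n-8>2n-1$, only weight two contributes to the remaining degrees. So we must count invariant generators, and invariant products of two generators of weight one. Let $\eta\in\{0,1\}$ be the multiplicity of $V_{111}$ in $U_{n-2}\cong U_{n-1}$. The invariant form on $V_{111}$ is $(-1)^n$-symmetric, so it gives an invariant in the graded-symmetric square of a copy in degree $n-2$, but not of a copy in degree $n-1$. There are no invariants in $V_{111}\otimes V_3$. With Corollary \ref{cor:homotopy} (ii) we find the following dimensions.
\[\begin{array}{lcccc}
\toprule
\text{degree}&2n-4&2n-3&2n-2&2n-1\\
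\midrule
\text{generators}&b_{2n-4}&b_{2n-4}&0&\leq 1\\
\text{products}&\eta&\eta&0&0\\
\bottomrule
\end{array}\]
Hence $I^{2n-2}=0$, and $I^{2n-4}=I^{2n-3}=0$ by \eqref{eq:cancel}. Finally, the invariant form on $U_n\cong V_3$ is a nonzero element of $S^2(U_n^\vee)^\Gamma$, in degree $2n$. By \eqref{eq:top} there is a nonzero differential out of degree $2n-1$. As $a_{2n-1}\leq 1$, we get $I^{2n-1}=0$.\qed

\section{The proofs of Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C}, and Corollary \ref{cor:D}}

We now deduce the results of the introduction, starting with the one which implies the others.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Given $d\geq 1$, choose $g$ so large that $d+1$ is in the stable range. By Proposition \ref{prop:F} the group in question is $\pi_{d+1}(F)_\bQ$. The rational Hurewicz map of a connected loop space is injective, so this group embeds in the dual of $I^{d+1}$. Now apply Theorem \ref{thm:I}.
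\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Morlet's equivalence gives an exact sequence
\begin{multline*}
\pi_{d+2n+1}(\tfrac{\Top}{\Top(2n)})_\bQ\lra\pi_d(B\Diff_\partial(D^{2n}))_\bQ\\
\overset{\hat p}{\lra}\pi_{d+2n}(\tfrac{\Top}{\OO(2n)})_\bQ\lra\pi_{d+2n}(\tfrac{\Top}{\Top(2n)})_\bQ.
\end{multline*}
If $d$ avoids the intervals of Theorem \ref{thm:B}, then $d$ and $d-1$ both avoid those of Theorem \ref{thm:C}. So the first term vanishes, and for $d\geq 2$ the last does too. For $d=1$ the target of $\hat p$ is zero. This proves Theorem \ref{thm:B}, which contains Theorem \ref{thm:A} since its first interval begins at $4n-9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The map has the same homotopy fibre as the map $\frac{\Top}{\Top(2n)}\to K(\bZ,2n)$ given by the Euler class. By Theorem \ref{thm:C}, $\pi_i(\frac{\Top}{\Top(2n)})_\bQ=0$ for $2n+2\leq i\leq 6n-9$. The map $\frac{\Top(2n)}{\OO(2n)}\to\frac{\Top}{\OO}$ is $(2n+2)$-connected \cite[p.~246]{KS}, so for $i\leq 2n+1$ this group agrees with $\pi_i(\frac{\OO}{\OO(2n)})_\bQ$. In these degrees it is therefore zero except for a line in degree $2n$, which the Euler class detects. The fibre is thus rationally $(6n-9)$-connected.
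\end{proof}

\end{document}
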